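\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\id}{\mathbf{I}}
\newcommand{\Trq}{\operatorname{Tr}_q}
\newcommand{\LL}{\mathcal{L}(R)}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\eop}{~~\rule{2.5mm}{2.5mm}\par\medskip}

\begin{document}
\title{Vieta's Formulas and Characteristic Relations\\
on Reflection Equation Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of the Newton relations and the
Cayley-Hamilton theorem of Gurevich, Pyatov and Saponov for the
Reflection Equation (RE) algebra of an arbitrary even Hecke symmetry.
Both are read off from one elementary identity in commuting variables.
\end{abstract}

\section{Introduction}

The generators of an RE algebra \cite{Ch} form a matrix $L$ which,
although its entries do not commute, obeys Newton relations and a
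Cayley-Hamilton identity. For the standard quantum linear group this goes
back to \cite{NT,PS}. Gurevich, Pyatov and Saponov \cite{GPS} proved it
for every even Hecke symmetry, including the non-deformational ones of
\cite{Gur}. They used a telescoping sum for the Newton relations and a
separate computation of a characteristic polynomial for the
Cayley-Hamilton identity.

The simplest earlier proof known to us is that of Isaev, Ogievetsky and
Pyatov \cite{IOP1,IOP2}, who deduce both results from their
Cayley-Hamilton-Newton identities (see also \cite{Is}, and \cite{JW} for
a graphical proof of the Newton relations in the standard case). Their
method covers other quantum matrix algebras too. It consists of a short
telescoping argument on top of a calculus of multiple quantum traces. One
needs the cyclicity of these traces, their invariance under conjugation
by $R$, and a lemma shifting them along the tensor factors. To reach the
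statements of \cite{GPS}, one must also identify certain multiple traces
with the powers of $L$ and with the coefficients of \cite{GPS}, and use
that the top antisymmetrizer $A$ has rank one.

The proof below needs none of this. For a symmetry of rank $p$, the
matrix $L_1$ is the first of $p$ \emph{commuting} matrices
$Y_1,\dots,Y_p$. On the image of $A$, their ordinary elementary symmetric
polynomials turn out to be exactly the coefficients $\sigma_q(i)$ of
\cite{GPS}. The Cayley-Hamilton theorem is then the expansion, by Vieta's
formulas, of
$$
(Y_1-Y_1)(Y_2-Y_1)\cdots(Y_p-Y_1)=0 ,
$$
and the Newton relations come from counting the monomials that contain
$Y_1$.

The ingredients are known. The $Y_k$ are the Jucys-Murphy (or Bernstein)
elements of the affine Hecke algebra, and the centrality of their
symmetric polynomials is due to Bernstein (see \cite{Lu}, and \cite{Is}
for the link with the reflection equation). Morton \cite{Mo} related
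symmetric functions of such elements to closed curves in skein theory.
For commuting entries, the action of symmetric polynomials on the top
exterior power is a familiar tool \cite{LT}, and it underlies the proof
of the Cayley-Hamilton theorem in \cite{GS}. What we add, and have not
met elsewhere, is the derivation of the theorem of \cite{GPS} from these
ingredients.

Section 2 fixes the definitions and proves all the auxiliary facts, so no
result of the papers above is assumed. Section 3 proves the two
relations, and then shows that their coefficients are central and
invariant.

\section{Preliminaries}

\noindent
{\bf Hecke symmetries and quantum trace.}

Let $V=\mathbb{C}^N$. For $R\in\operatorname{End}(V\otimes V)$ write
$R_i$ for its copy in the factors $i,i+1$ of a tensor power of $V$. For
an $N\times N$ matrix $X$ write $X_1$ for its copy in the first factor.
A \emph{Hecke symmetry} is an $R$ with
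\begin{equation}\label{hecke}
R_1R_2R_1=R_2R_1R_2 ,\qquad R^2=\id+\lambda R ,\qquad \lambda=q-q^{-1}.
\end{equation}
In particular $R$ is invertible. Put
$$
t=q^{-2},\qquad [k]=1+t+\dots+t^{k-1},\qquad
\gb{n}{i}=\frac{[n]!}{[i]!\,[n-i]!} .
$$
In the notation of \cite{GPS}, $[k]=k_q/q^{k-1}$. We assume $[k]\neq0$
for $k\ge1$. This holds if $q$ is not a root of unity, and also if
$q=\pm1$.

The \emph{RE algebra} $\LL$ has as generators the entries of an
$N\times N$ matrix $L$, and as relations
\begin{equation}\label{RE}
R_1L_1R_1L_1=L_1R_1L_1R_1 .
\end{equation}

Write $R$ in block form, $R=\sum_{a,b}E_{ab}\otimes R^{(ab)}$, where the
$E_{ab}$ are matrix units. The symmetry is \emph{closed} if its $N^2$
blocks form a basis of $\operatorname{End}V$. The \emph{quantum trace} is
then the linear functional defined by
\begin{equation}\label{trace}
\Trq R^{(ab)}=\delta_{ab} ,
\end{equation}
extended linearly to matrices with entries in $\LL$.\footnote{These are
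the definitions of \cite{GPS}. There one puts $\mathcal{R}=PR$, with $P$
the flip, asks that $\mathcal{R}^{t_1}$ be invertible, and sets
$\Trq X=\operatorname{Tr}(\mathcal{C}X)$ with
$\mathcal{C}_d^{\,c}=\sum_k((\mathcal{R}^{t_1})^{-1})_{cd}^{kk}$. Since
$(\mathcal{R}^{t_1})_{ba}^{cd}=R_{ac}^{bd}=(R^{(ab)})_c^{\,d}$, the rows
of $\mathcal{R}^{t_1}$ are the blocks of $R$, and
$\operatorname{Tr}(\mathcal{C}R^{(ab)})=\sum_k\delta_b^k\delta_a^k
=\delta_{ab}$.}

\bigskip
\noindent
{\bf The top antisymmetrizer.}

For $w\in S_k$ of length $\ell(w)$, let $R_w$ be the product of the $R_i$
along a reduced word for $w$. The antisymmetrizers are
$$
P_-^k=\frac1{[k]!}\sum_{w\in S_k}(-q)^{-\ell(w)}R_w .
$$
Splitting $S_k$ into cosets of the stabilizer of $1$ gives the recursive
definition of \cite{GPS},
\begin{equation}\label{rec}
[k]\,P_-^k=\Bigl(\id+\sum_{j=1}^{k-1}(-q)^{-j}R_j\cdots R_1\Bigr)
(\id\otimes P_-^{k-1}) .
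\end{equation}
Pairing $w$ with its product by the transposition $(i,i+1)$ shows that
$P_-^k$ is divisible by $\id-q^{-1}R_i$ on either side. By (\ref{hecke}),
therefore,
\begin{equation}\label{absorb}
R_iP_-^k=P_-^kR_i=-q^{-1}P_-^k \qquad (i<k).
\end{equation}
By (\ref{rec}) and induction, $P_-^k$ fixes every vector on which
$R_1,\dots,R_{k-1}$ act as $-q^{-1}$. So it is a projector.

From now on $R$ is \emph{even of rank $p$}: it is closed, $P_-^p\ne0$ and
$P_-^{p+1}=0$. Let $A$ denote $P_-^p$ in the factors $1,\dots,p$, and let
$A'$ denote $P_-^p$ in the factors $2,\dots,p+1$. Take $k=p+1$ in
(\ref{rec}), multiply by $A'$ on the left and use (\ref{absorb}). The
result is
\begin{equation}\label{even}
[p]\,A'R_1A'=q\,A' .
\end{equation}
This has two consequences (cf.\ \cite{Gur,GPS}) for any $N\times N$
matrix $X$ over $\LL$:
\begin{gather}
[p]\,AX_1A=q\,(\Trq X)\,A , \label{AXA}\\
X_1A=0\ \Longrightarrow\ X=0 . \label{cancel}
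\end{gather}
Indeed, the $(a,b)$ block of (\ref{even}) is (\ref{AXA}) for
$X=R^{(ab)}$, and these matrices form a basis. For (\ref{cancel}), put
$U=R_p\cdots R_1$. The braid relation gives $R_iU=UR_{i+1}$ for $i<p$, so
$AU=UA'$. If $X_1A=0$, then
$$
0=A'X_1AU=X_1A'UA'=(-q)^{1-p}X_1A'R_1A' .
$$
By (\ref{even}) this is a nonzero multiple of $X_1A'=X\otimes P_-^p$, so
$X=0$.

\bigskip
\noindent
{\bf Commuting copies of $L$.}

Define matrices over $\LL$ by
\begin{equation}\label{Y}
Y_1=L_1 ,\qquad Y_{k+1}=R_kY_kR_k .
\end{equation}
They have four standard properties.

\smallskip
(a) \emph{$R_i$ commutes with $Y_k$ for $k\ne i,i+1$.} For $k<i$ they act
in different factors. For $k=i+2$, move $R_i$ through
$Y_{i+2}=R_{i+1}R_iY_iR_iR_{i+1}$: by the braid relation it becomes
$R_{i+1}$, passes $Y_i$, and becomes $R_i$ again. Larger $k$ follow from
(\ref{Y}).

\smallskip
(b) \emph{The $Y_k$ commute.} By (\ref{RE}), $Y_1$ commutes with $Y_2$.
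It also commutes with $R_2,R_3,\dots$, hence with every $Y_k$. For $j<k$
the matrix $Y_j$ is a word in $Y_1,R_1,\dots,R_{k-2}$, all of which
commute with $Y_k$.

\smallskip
(c) \emph{$A$ commutes with the elementary symmetric polynomials in
$Y_1,\dots,Y_p$.} We have
\begin{gather*}
R_i(Y_i+Y_{i+1})=R_iY_i+Y_iR_i+\lambda Y_{i+1}=(Y_i+Y_{i+1})R_i ,\\
R_i\,Y_iY_{i+1}=R_iY_iR_iY_iR_i=Y_{i+1}Y_i\,R_i .
\end{gather*}
With (a) and (b), this shows that every $R_i$, $i<p$, commutes with
$\prod_{k=1}^p(\id+xY_k)$, where $x$ is a formal variable.

\smallskip
(d) \emph{$Y_1\cdots Y_i=(L_1R_1\cdots R_{i-1})^i$.} This is the full
twist identity for braids, needed only to match the notation of
\cite{GPS}. Put $\pi_i=L_1R_1\cdots R_{i-1}$. Then $\pi_{i+1}=\pi_iR_i$,
and $R_{k+1}\pi_{i+1}=\pi_{i+1}R_k$ for $1\le k<i$. Induction on $j$
gives $\pi_{i+1}^{\,j}=\pi_i^{\,j}R_i\cdots R_{i-j+1}$ for $1\le j\le i$.
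Hence
$\pi_{i+1}^{\,i+1}=\pi_i^{\,i}R_i\cdots R_1\pi_{i+1}=\pi_i^{\,i}\,Y_{i+1}$.

\section{Newton relations and characteristic identity}

Since $A$ is a nonzero projector, there are a column $u$ and a row $v$
with $Au=u$, $vA=v$ and $vu=1$. These are the quantum Levi-Civita
tensors. (In fact $A=uv$ \cite{Gur}, but we shall not use this.) The two
families of elements introduced in \cite{GPS} are
\begin{equation}\label{def}
s_q(k)=q\,\Trq L^k ,\qquad
\sigma_q(i)=\alpha_i\;v\,(L_1R_1\cdots R_{i-1})^i\,u\quad(1\le i\le p),
\end{equation}
where $\sigma_q(0)=1$ and\footnote{In the arXiv text of \cite{GPS} the
quotient of factorials is printed upside down. The recursion for
$\alpha_i$ in the proof there gives the value used here.}
$$
\alpha_i=q^{-i(p-i)}\frac{p_q!}{i_q!\,(p-i)_q!}=\gb{p}{i}.
$$

Let $e_i$ be the $i$-th elementary symmetric polynomial in
$Y_1,\dots,Y_p$, and let $f_i$ be the sum of those of its monomials which
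contain $Y_1$. Then $f_0=0$ and $f_i=Y_1(e_{i-1}-f_{i-1})$, so
\begin{equation}\label{vieta}
f_i=\sum_{k=1}^{i}(-1)^{k-1}L_1^k\,e_{i-k} .
\end{equation}
Multiplying this identity by $A$ on both sides will give the Newton
relations. Multiplying it on one side will give the Cayley-Hamilton
theorem.

\medskip
{\bf Proposition 1.}\hspace*{5mm}
{\em For $i=1,\dots,p$ we have $e_iA=\sigma_q(i)A$ and}
\begin{equation}\label{newton}
\frac{i_q}{q^{i-1}}\,\sigma_q(i)
+\sum_{k=1}^{i}(-1)^{k}s_q(k)\,\sigma_q(i-k)=0 .
\end{equation}

{\bf Proof:}
If $M$ is a product of $Y$'s other than $Y_k$ and $Y_{k+1}$, where $k<p$,
then (a) and (\ref{absorb}) give
$$
A\,MY_{k+1}\,A=AR_k\,MY_k\,R_kA=t\,A\,MY_k\,A .
$$
So lowering an index by one costs a factor $t$. With
$Z_i=AY_1\cdots Y_iA$, we get
$$
A\,Y_{k_1}\cdots Y_{k_i}\,A=t^{(k_1-1)+\dots+(k_i-i)}\,Z_i
\qquad (1\le k_1<\dots<k_i\le p).
$$
The sum of these powers of $t$ is the Gaussian coefficient $\gb{p}{i}$,
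since separating the terms with $k_i=p$ gives its recursion
$\gb{p}{i}=\gb{p-1}{i}+t^{p-i}\gb{p-1}{i-1}$. The terms with $k_1=1$ form
the same sum for $p-1$ and $i-1$. Thus
\begin{equation}\label{count}
Ae_iA=\gb{p}{i}Z_i ,\qquad Af_iA=\gb{p-1}{i-1}Z_i ,
\end{equation}
and therefore $[i]\,Ae_iA=[p]\,Af_iA$. Substitute (\ref{vieta}), move $A$
past the $e$'s by (c), and apply (\ref{AXA}) to $X=L^k$:
\begin{equation}\label{opnewton}
[i]\,e_iA=\sum_{k=1}^{i}(-1)^{k-1}s_q(k)\,e_{i-k}A .
\end{equation}
By induction on $i$, this shows that $e_iA=c_iA$ for some $c_i\in\LL$.
By (\ref{count}) and (d),
$c_i=ve_iu=\alpha_i\,vZ_iu=\sigma_q(i)$. Now (\ref{opnewton}), placed
between $v$ and $u$, is (\ref{newton}).
\eop

{\bf Proposition 2.}\hspace*{5mm}
{\em The generating matrix of $\LL$ obeys the Cayley-Hamilton identity}
\begin{equation}\label{CH}
\sum_{k=0}^{p}(-L)^k\,\sigma_q(p-k)=0 .
\end{equation}

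{\bf Proof:}
Since $f_p=e_p$, the case $i=p$ of (\ref{vieta}) reads
$\sum_{k=0}^p(-L_1)^ke_{p-k}=0$. Multiply by $A$ on the right. By
Proposition 1 we get $X_1A=0$, where $X$ is the left side of (\ref{CH}).
So $X=0$ by (\ref{cancel}).
\eop

This completes the proof of the two results of \cite{GPS}. Neither the
centrality nor the invariance of the coefficients was used, and both now
follow from the formula $e_iA=\sigma_q(i)A$. Recall that the adjoint
coaction is the algebra map $L\mapsto TLT^{-1}$, where $T$ is an
invertible matrix whose entries commute with those of $L$ and
$R_1T_1T_2=T_1T_2R_1$. Here $T_j$ is the copy of $T$ in the $j$-th
factor.

\medskip
{\bf Proposition 3.}\hspace*{5mm}
{\em The elements $\sigma_q(i)$ and $s_q(i)$, $i=1,\dots,p$, are central
in $\LL$ and invariant under the adjoint coaction.}

{\bf Proof:}
By (\ref{newton}) it suffices to treat $\sigma=\sigma_q(i)$. By (a) and
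(b), $Y_{p+1}=UL_1R_1\cdots R_p$ commutes with $A$ and with
$e_iA=\sigma A$. So for $X=L\sigma-\sigma L$ we have
$$
0=A\,(Y_{p+1}\sigma-\sigma Y_{p+1})=AUX_1R_1\cdots R_p
=U\,(X\otimes P_-^p)\,R_1\cdots R_p ,
$$
and $X=0$. The coaction conjugates $L_1$ by $T_1\cdots T_p$, which
commutes with $R_1,\dots,R_{p-1}$. Hence it conjugates $Y_1,\dots,Y_p$,
and so $e_iA$, by the same matrix. That matrix commutes with
$e_iA=\sigma A$, so $\sigma$ is fixed.
\eop

We end with a remark on the spectrum. The eigenvalues of $L$ are usually
adjoined to $\LL$ formally, as central elements whose elementary
symmetric polynomials are the $\sigma_q(i)$ (see e.g.\ \cite{GSZ}).
Proposition 1 shows that the matrices $Y_k$ already factorize the
characteristic polynomial on the image of $A$:
$$
(Y_1-x\id)\cdots(Y_p-x\id)\,A=\sum_{k=0}^p(-x)^k\sigma_q(p-k)\,A .
$$

\begin{thebibliography}{99}

\bibitem{Ch} I.V. Cherednik, Factorizing particles on a half-line and
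root systems, \emph{Theor. Math. Phys.} {\bf 61} (1984) 977--983.

\bibitem{NT} M. Nazarov and V. Tarasov, Yangians and Gelfand-Zetlin
bases, \emph{Publ. RIMS} {\bf 30} (1994) 459--478.

\bibitem{PS} P.N. Pyatov and P.A. Saponov, Characteristic relations for
quantum matrices, \emph{J. Phys. A} {\bf 28} (1995) 4415--4421.

\bibitem{GPS} D.I. Gurevich, P.N. Pyatov and P.A. Saponov, Hecke
symmetries and characteristic relations on reflection equation algebras,
\emph{Lett. Math. Phys.} {\bf 41} (1997) 255--264; arXiv:q-alg/9605048.

\bibitem{Gur} D.I. Gurevich, Algebraic aspects of the quantum Yang-Baxter
equation, \emph{Leningrad Math. J.} {\bf 2} (1991) 801--828.

\bibitem{IOP1} A. Isaev, O. Ogievetsky and P. Pyatov, Generalized
Cayley-Hamilton-Newton identities, arXiv:math/9809047.

\bibitem{IOP2} A. Isaev, O. Ogievetsky and P. Pyatov, On quantum matrix
algebras satisfying the Cayley-Hamilton-Newton identities,
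arXiv:math/9809170.

\bibitem{Is} A.P. Isaev, Lectures on quantum groups and Yang-Baxter
equations, arXiv:2206.08902.

\bibitem{JW} D. Jordan and N. White, The center of the reflection
equation algebra via quantum minors, arXiv:1709.09149.

\bibitem{Lu} G. Lusztig, Affine Hecke algebras and their graded version,
\emph{J. Amer. Math. Soc.} {\bf 2} (1989) 599--635.

\bibitem{Mo} H.R. Morton, Skein theory and the Murphy operators,
arXiv:math/0102098; Tangles in affine Hecke algebras, arXiv:2005.12990.

\bibitem{LT} D. Laksov and A. Thorup, A determinantal formula for the
exterior powers of the polynomial ring, \emph{Indiana Univ. Math. J.}
{\bf 56} (2007) 825--845.

\bibitem{GS} L. Gatto and I. Scherbak, Hasse-Schmidt derivations and
Cayley-Hamilton theorem for exterior algebras, \emph{Contemp. Math.}
{\bf 733} (2019) 149--165.

\bibitem{GSZ} D. Gurevich, P. Saponov and M. Zaitsev, Representations of
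spectrum of $GL(m)$ type quantum matrices, arXiv:2601.11306.

\end{thebibliography}
\end{document}
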